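\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Sharp lower bounds on the average size of a connected set]{Sharp Lower Bounds on the Average Size of a Connected Vertex Set of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vince and Haslegrave proved that, among connected graphs of order $n$, the path minimizes the average size of a connected vertex set. We find the unique minimizer for every order $n$ and every minimum degree $k$. For $k\ge3$ this removes the additional hypotheses from a recent theorem of Chen and Ma. We also refine the bound for the path to individual sizes. If $N_i$ counts the connected sets of size $i$ and $i\le j\le n-i$, then $N_i-N_j\le j-i$ in every connected graph, and $N_i\le N_j$ in every $2$-connected graph.
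\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs are finite and simple. A nonempty set of vertices of a graph $G$ is a {\bf connected set} if it induces a connected subgraph. Write $N_i(G)$ for the number of connected sets of size $i$, and put
\[N(G)=\sum_i N_i(G),\qquad S(G)=\sum_i iN_i(G),\qquad A(G)=\frac{S(G)}{N(G)}.\]
Vince \cite{V1} and, independently, Haslegrave \cite{H1} proved that a connected graph of order $n$ satisfies $A(G)\ge(n+2)/3$, with equality only for the path $P_n$. This is the case $k=1$ of our first theorem.

For $n\ge5$, let $B_n$ be the path $v_1v_2\cdots v_n$ with the two extra edges $v_1v_3$ and $v_{n-2}v_n$. Let $H_{n,k}$ be obtained from $K_{n-1}$ by adding a vertex of degree $k$.

\begin{theorem}\label{thm:degree}
Let $G$ be a connected graph of order $n$ and minimum degree exactly $k\ge1$. Then
\[A(G)\ge\begin{cases}
\dfrac{n+2}{3}&\text{if }k=1,\\[3mm]
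\dfrac{n+2}{3}\cdot\dfrac{n^2+7n-12}{n^2+5n-6}&\text{if }k=2\text{ and }n\ge5,\\[3mm]
\dfrac n2+\dfrac{k-1+2^{k+2-n}}{2^{k+2}-2}&\text{otherwise.}
\end{cases}\]
Equality holds if and only if $G$ is $P_n$, $B_n$ or $H_{n,k}$, respectively.
\end{theorem}

The first two cases rest on an inequality that compares the sizes one pair at a time.

\begin{theorem}\label{thm:sizes}
If $G$ is a connected graph of order $n$ and $1\le i\le j\le n-i$, then
\[N_i(G)-N_j(G)\le j-i.\]
If $G$ is $2$-connected, then $N_i(G)\le N_j(G)$.
\end{theorem}

For all such $i$ and $j$, the path attains the first bound and the cycle attains the second. The same method shows that the gap between $A(G)$ and $n/2$ closes as the number of connected sets grows. Let $\tau(G)$ be the number of pairs $(v,\{x,y\})$ such that $x$ and $y$ lie in different components of $G-v$.

\begin{theorem}\label{thm:count}
If $G$ is a connected graph of order $n$, then
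\[A(G)\ \ge\ \frac n2-\frac{\tau(G)-n}{2N(G)}\ \ge\ \frac n2-\frac{n(n+1)(n-4)}{12N(G)}.\]
The first inequality is an equality for every graph formed from a complete graph of order at least $2$ by attaching at most one pendant path to each vertex. Both are equalities if and only if $G$ is a path.
\end{theorem}

For $n\ge4$, inserting the crude estimate $N(G)\ge\binom{n+1}{2}$ gives back the bound $(n+2)/3$. As soon as $N(G)/n^2\to\infty$, the lower bound is $(\frac12-o(1))n$.

Section~\ref{sec:lit} describes earlier work. Section~\ref{sec:rooted} partitions the rooted sets of a graph into chains (Lemma~\ref{lem:chain}), and Section~\ref{sec:poly} derives from this two inequalities for the polynomial that counts connected sets (Theorem~\ref{thm:poly}). Section~\ref{sec:deg}, which is independent of those two sections, treats $2$-connected graphs of minimum degree at least $3$ (Theorem~\ref{thm:two}). The three theorems above are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} poses two questions.

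\section{Previous results}\label{sec:lit}

Jamison \cite{J} proved the bound $(n+2)/3$ for trees, and Kroeker, Mol and Oellermann \cite{KMO} conjectured its extension to connected graphs. The proofs in \cite{V1,H1} both use the fact that the connected sets through a fixed vertex have average size at least $(n+1)/2$. Vince and Wang \cite{VW} showed that $A(T)\ge n/2$ for trees without vertices of degree $2$. Vince \cite{V2} obtained $A(G)\ge\frac n2\bigl(1-\frac1{2^t+1}\bigr)$ for $t$-connected graphs, and Haslegrave \cite{H2} showed that $A(G)/n\to1/2$ when the minimum degree tends to infinity. The graph $B_n$ appears in work of Dossou-Olory \cite{DO} on minimizing $N(G)$ over graphs without pendant vertices.

The closest work is that of Chen and Ma \cite{CM}, from which we take the notation
\[F(G)=2S(G)-nN(G),\qquad\text{so that}\qquad A(G)=\frac n2+\frac{F(G)}{2N(G)}.\]
They proved that $F(G)\ge n$ if $G$ is $2$-connected, and also if $G$ is connected with minimum degree at least $3$. The latter result settles a conjecture of Vince. The former is the case $\tau(G)=0$ of Theorem~\ref{thm:count}, and Theorem~\ref{thm:sizes} refines it size by size.

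Chen and Ma also identified the graph $H_{n,k}$. For $k\ge3$ they proved the bound in Theorem~\ref{thm:degree} under any one of three further hypotheses: $G$ has a cut-vertex, $G$ is the join of two graphs of order at least $2$, or $3n\le4(k+1)$. We treat all $2$-connected graphs, and use their result for the graphs with a cut-vertex.

\begin{theorem}[{\cite[Theorem 1.4(i)]{CM}}]\label{thm:CM}
If a connected graph $G$ of order $n$ and minimum degree exactly $k\ge3$ has a cut-vertex, then $A(G)>A(H_{n,k})$.
\end{theorem}

This is needed only for the case $k\ge3$ of Theorem~\ref{thm:degree}.

\section{A Chain Partition of the Rooted Sets}\label{sec:rooted}

Write $[a]=1+z+\dots+z^{a-1}$, with $[0]=0$. A polynomial is {\bf $n$-heavy} if it is a sum, possibly empty, of polynomials $z^a+z^{a+1}+\dots+z^b$ with $0\le a\le b$ and $a+b\ge n$. We write $f\succeq_n g$ if $f-g$ is $n$-heavy. If $f=\sum f_iz^i$ is $n$-heavy, then
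\begin{equation}\label{eq:heavy}
0\le f_i\le f_j\quad(i\le j\le n-i),\qquad\text{and}\qquad\sum_i(2i-n)f_i\ge0,
\end{equation}
since this holds for each summand.

The rectangle $\{0,\dots,a\}\times\{0,\dots,b\}$ is partitioned by the {\bf hooks}
\[(j,0),(j,1),\dots,(j,b-j),(j+1,b-j),\dots,(a,b-j),\qquad0\le j\le\min\{a,b\}.\]
Consequently
\begin{equation}\label{eq:hook}
[a+1][b+1]=\sum_{j=0}^{\min\{a,b\}}(z^j+\dots+z^{a+b-j})=[a+b+1]+z[a][b].
\end{equation}
In particular, the product of an $n$-heavy and an $n'$-heavy polynomial is $(n+n')$-heavy.

For a vertex or vertex set $X$, let $\Gamma(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Let $H$ be a graph, possibly disconnected or empty, and let $T$ be a set of vertices. Members of $T$ outside $H$ are ignored. A set $U\subseteq V(H)$ is {\bf $T$-rooted} if every component of $H[U]$ meets $T$; the empty set qualifies. These sets were introduced by Haslegrave \cite{H1}. Let $R(H,T)=\sum_U z^{|U|}$, summed over the $T$-rooted sets. We say that $T$ {\bf reaches} $H$ if it meets every component of $H$. If $x\in T\cap U$, then $U$ is $T$-rooted in $H$ if and only if $U-x$ is $(T\cup\Gamma(x))$-rooted in $H-x$.

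Given $T_a\subseteq T_{a+1}\subseteq\dots\subseteq T_b$, let $\Pi$ be the set of pairs $(i,U)$ with $a\le i\le b$ and $U$ a $T_i$-rooted set. The {\bf rank} of $(i,U)$ is $i+|U|$. A {\bf chain} is a sequence in $\Pi$ in which each step either increases $i$ by one or adds one vertex to $U$. The next proof adapts the construction of symmetric chains by de Bruijn, Tengbergen and Kruyswijk \cite{BTK}.

\begin{lemma}\label{lem:chain}
Suppose that $H$ has order $m$ and that $T_b$ reaches $H$.
\begin{enumerate}
\item[(a)] $\Pi$ can be partitioned into chains, in each of which the first and last ranks sum to at least $a+b+m$. One of them, the {\bf main chain}, begins $(a,\emptyset),\dots,(b,\emptyset)$ and ends at $(b,V(H))$. Hence
\[\sum_{i=a}^bz^iR(H,T_i)\succeq_{a+b+m}z^a+\dots+z^{b+m}.\]
\item[(b)] If $T_a$ reaches $H$, then
\[\sum_{i=a}^bz^iR(H,T_i)\succeq_{a+b+m}(z^a+\dots+z^b)[m+1].\]
\end{enumerate}
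\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $\Pi$ is a single chain. Otherwise let $q$ be the least index such that $T_q$ reaches $H$. Choose a vertex $x$ of $H$ in $T_q$; if $q>a$, choose it in a component that $T_{q-1}$ misses. Then $x\in U$ forces $i\ge q$ for $(i,U)\in\Pi$, and $T_i\cup\Gamma(x)$ reaches $H-x$ for all $i\ge q$. Split $\Pi$ into two parts.

The first part consists of the pairs with $x\notin U$ or $i=b$. Leave a pair unchanged if $x\notin U$, and send $(b,U)$ to $(b+1,U-x)$ if $x\in U$. This identifies the first part with the set of pairs for $H-x$ and the sequence
\[T_a,\ \dots,\ T_b,\ T_b\cup\Gamma(x),\qquad\text{indexed by }a,\dots,b+1.\]
The second part consists of the pairs with $x\in U$ and $q\le i<b$, and is empty if $q=b$. The map $(i,U)\mapsto(i+1,U-x)$ identifies it with the set of pairs for $H-x$ and the sequence
\[T_q\cup\Gamma(x),\ \dots,\ T_{b-1}\cup\Gamma(x),\qquad\text{indexed by }q+1,\dots,b.\]
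Both identifications preserve rank, and their inverses take chains to chains. By induction the two parts have chain partitions with rank sums at least $a+b+m$ and $q+b+m$, respectively. The first part supplies the main chain. This proves (a).

In (b) we have $q=a$. Apply (a) to the first part and, inductively, (b) to the second. This gives
\[\sum_{i=a}^bz^iR(H,T_i)\succeq_{a+b+m}(z^a+\dots+z^{b+m})+z^{a+1}[b-a][m],\]
and the right side equals $z^a[b-a+1][m+1]$ by \eqref{eq:hook}.
\end{proof}

Taking $a=b=1$, $H=G-r$ and $T_1=\Gamma(r)$ shows that the connected sets through a vertex $r$ of a connected graph $G$ of order $n$ are counted by an $(n+1)$-heavy polynomial. This refines the bound $(n+1)/2$ on their average size.

\section{Two Inequalities for the Connected Set Polynomial}\label{sec:poly}

Let $C(H)=\sum_{i\ge1}N_i(H)z^i$, and let $p_m=C(P_m)$, with $p_0=0$. Cutting a path at an edge or at a vertex gives
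\begin{equation}\label{eq:path}
p_{a+b}=p_a+p_b+z^2[a][b],\qquad p_{a+b+1}=p_a+p_b+z[a+1][b+1].
\end{equation}

\begin{theorem}\label{thm:poly}
Let $G$ be a connected graph of order $n$.
\begin{enumerate}
\item[(a)] $C(G)\succeq_np_n$.
\item[(b)] Let $r$ be a vertex that is not a cut-vertex. For $v\ne r$, let $s(v)$ be the number of vertices of $G-v$ outside the component containing $r$. Then
\[C(G)+\sum_{v\ne r}z^2[s(v)][n-1-s(v)]\succeq_nz[n].\]
\end{enumerate}
\end{theorem}

The proof, at the end of this section, is an induction in a more general setting. A {\bf flag} of length $t\ge1$ on a graph $H$ of order $m$ is a sequence $\T=(T_1\subseteq\dots\subseteq T_t)$ such that $T_1$ reaches $H$. Define
\begin{align*}
\Phi(H,\T)&=\sum_{i=1}^tz^iR(H,T_i),&\Phi^\circ(H,\T)&=\Phi(H,\T)-z[t][m+1],\\
\Psi(H,\T)&=C(H)+\Phi(H,\T),&\Omega(H,\T)&=C(H)+\Phi^\circ(H,\T).
\end{align*}
In what follows $n=t+m$, and $\succeq$ means $\succeq_n$. Let $\T^{+a}$ be the flag obtained by repeating $T_t$ a further $a$ times. The next two lemmas make $H$ smaller while keeping $n$ fixed.

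\begin{lemma}\label{lem:split}
If $H$ is the disjoint union of graphs $H_1,H_2$ of orders $m_1,m_2\ge1$, then
\[\Omega(H,\T)\succeq\Omega(H_1,\T^{+m_2})+\Omega(H_2,\T^{+m_1})+z^2[t][m_1][m_2].\]
\end{lemma}

\begin{proof}
Partition the pairs $(i,U)$ for $H_2$ and $\T$ as in Lemma~\ref{lem:chain}(a). Since $R(H,T_i)=R(H_1,T_i)R(H_2,T_i)$, the polynomial $\Phi(H,\T)$ is the sum over the chains $Q$ of
\[\Phi_Q=\sum_{(i,U)\in Q}z^{i+|U|}R(H_1,T_i).\]
Suppose that $Q$ has ranks $a,\dots,b$. The sets $T_i$ along $Q$ are nested and reach $H_1$, and $a+b+m_1>n$. So Lemma~\ref{lem:chain}(b) gives $\Phi_Q\succeq(z^a+\dots+z^b)[m_1+1]$. For the main chain, the difference between the two sides is exactly $\Phi^\circ(H_1,\T^{+m_2})$. Summing over the chains,
\begin{equation}\label{eq:half}
\Phi(H,\T)\succeq\Phi^\circ(H_1,\T^{+m_2})+[m_1+1]\,\Phi(H_2,\T).
\end{equation}

The last term is the polynomial $\Phi$ of the disjoint union of $H_2$ and a path of order $m_1$, where one end of the path is placed in every $T_i$. Apply \eqref{eq:half} to this union, with $H_2$ as the first graph, to get
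\[[m_1+1]\,\Phi(H_2,\T)\succeq\Phi^\circ(H_2,\T^{+m_1})+z[t][m_1+1][m_2+1].\]
The lemma now follows from \eqref{eq:hook} and $C(H)=C(H_1)+C(H_2)$.
\end{proof}

Now let $H$ be connected and nonempty, and let $x$ be a vertex of $H$ in $T_1$. Let $L$ be the union of the components of $H-x$ that meet $T_t$, and let $K$ be the union of the others. Denote their orders by $\lambda$ and $\kappa$, so that $n=t+\kappa+\lambda+1$. The set $\Gamma(x)$ reaches both $L$ and $K$. Define two flags:
\begin{itemize}
\item $\T_L$, on $L$, consists of $\kappa+1$ copies of $\Gamma(x)$ followed by $T_1\cup\Gamma(x),\dots,T_t\cup\Gamma(x)$;
\item $\T_K$, on $K$, consists of $n-\kappa$ copies of $\Gamma(x)$.
\end{itemize}
Their lengths, $n-\lambda$ and $n-\kappa$, are at least $2$.

\begin{lemma}\label{lem:push}
With this notation,
\[\Psi(H,\T)\succeq\Psi(L,\T_L)+\Omega(K,\T_K)+\sum_{j=1}^{\min\{t,\kappa+1\}}(z^j+\dots+z^{n-j}).\]
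\end{lemma}

\begin{proof}
Put $T_0=\emptyset$ and
\[f=\sum_{i=0}^tz^{i+1}R(L,T_i\cup\Gamma(x)),\qquad g=R(K,\Gamma(x))-[\kappa+1].\]
Sorting the sets by whether they contain $x$, and recalling that no $T_i$ meets $K$, we obtain
\[\Psi(H,\T)=C(L)+\Bigl(\sum_{i=1}^tz^iR(L,T_i)+[\kappa+1]f\Bigr)+\bigl(C(K)+gf\bigr).\]
By Lemma~\ref{lem:chain}(a), $g$ is $\kappa$-heavy and $f-z[n-\kappa]$ is $(n-\kappa+1)$-heavy. Therefore
\[C(K)+gf\succeq C(K)+z[n-\kappa]\,g=\Omega(K,\T_K).\]

The middle term is $\sum z^{i+s}R(L,T_{i,s})$, summed over all $(i,s)\ne(0,0)$ in the rectangle $\{0,\dots,t\}\times\{0,\dots,\kappa+1\}$. Here $T_{i,0}=T_i$, and $T_{i,s}=T_i\cup\Gamma(x)$ for $s\ge1$. Cut the rectangle into hooks. Hook $0$ contributes $\Phi(L,\T_L)$. Along hook $j\ge1$ the sum $i+s$ runs from $j$ to $t+\kappa+1-j$, the sets $T_{i,s}$ are nested, and the last of them contains $T_t$ and so reaches $L$. By Lemma~\ref{lem:chain}(a), the contribution of this hook is $\succeq z^j+\dots+z^{n-j}$.
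\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:poly}}]
For any vertex $r$ we have $C(G)=\Psi(G-r,\T)$, where $\T$ is the flag of length $1$ with $T_1=\Gamma(r)$.

(a) We prove by induction on $m$ that every flag satisfies $\Omega(H,\T)\succeq p_m$. By \eqref{eq:path} this is equivalent to $\Psi(H,\T)\succeq p_n-p_{t-1}$, and $t=1$ gives the assertion. If $m=0$, then $\Omega=0$.

{\it Case 1.} $H$ is disconnected. Lemma~\ref{lem:split}, the induction hypothesis and \eqref{eq:path} give
\[\Omega(H,\T)\succeq p_{m_1}+p_{m_2}+z^2[t][m_1][m_2]=p_m+z^3[t-1][m_1][m_2].\]
The last term is $(n+2)$-heavy.

{\it Case 2.} $H$ is connected. Let $J=\min\{t,\kappa+1\}$. Lemma~\ref{lem:push} and the induction hypothesis give
\[\Psi(H,\T)\succeq p_n-p_{t+\kappa}+p_\kappa+\sum_{j=1}^J(z^j+\dots+z^{n-j}).\]
By \eqref{eq:path} and \eqref{eq:hook},
\[p_{t+\kappa}-p_\kappa=p_{t-1}+z[t][\kappa+1]=p_{t-1}+\sum_{j=1}^J(z^j+\dots+z^{t+\kappa+1-j}).\]
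Thus $\Psi(H,\T)\succeq p_n-p_{t-1}+\sum_{j=1}^Jz^{t+\kappa+2-j}[\lambda]$. Each summand is $n$-heavy, because $2j\le t+\kappa+1$.

\medskip
(b) For a vertex $v$ of $H$, let $s(v)$ be the total order of the components of $H-v$ that miss $T_t$, and put $e_v=z^2[s(v)][n-1-s(v)]$. When $H=G-r$ this agrees with the definition in the theorem. By \eqref{eq:hook},
\[\Lambda(H,\T):=\Psi(H,\T)-z[n]=\Omega(H,\T)+z^2[t-1][m].\]
We prove by induction on $m$ that $\Lambda(H,\T)+\sum_ve_v$ is $n$-heavy, provided that $t\ge2$ or $H$ is connected. This suffices, since $G-r$ is connected or empty. If $m=0$, the polynomial is $0$.

{\it Case 1.} $H$ is disconnected, so $t\ge2$. We use the identity
\begin{multline*}
[t][m_1][m_2]+[t-1][m]\\=[t+m_2-1][m_1]+[t+m_1-1][m_2]+z[t-2][m_1][m_2].
\end{multline*}
To check it, substitute
\begin{gather*}
[t]=1+z[t-2]+z^{t-1},\qquad[t+m_i-1]=[t-1]+z^{t-1}[m_i],\\
[m]=[m_1]+[m_2]-(1-z)[m_1][m_2].
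\end{gather*}
With this identity, Lemma~\ref{lem:split} becomes
\[\Lambda(H,\T)\succeq\Lambda(H_1,\T^{+m_2})+\Lambda(H_2,\T^{+m_1})+z^3[t-2][m_1][m_2].\]
The last term is $(n+1)$-heavy. For $v$ in $H_i$, the value of $s(v)$ is the same in $H_i$ as in $H$, so the induction hypothesis finishes this case.

{\it Case 2.} $H$ is connected. Here $s(x)=\kappa$, so $\Omega(K,\T_K)=\Lambda(K,\T_K)-e_x$. The final sum in Lemma~\ref{lem:push} is $n$-heavy, and hence
\[\Lambda(H,\T)+e_x\succeq\Lambda(L,\T_L)+\Lambda(K,\T_K).\]
Let $v\ne x$. Since $x\in T_t$, the components of $H-v$ that miss $T_t$ are the components of $L-v$ or $K-v$, according to where $v$ lies, that miss $T_t\cup\Gamma(x)$. So $s(v)$ is again unchanged. Both new flags have length at least $2$, and the induction hypothesis applies.
\end{proof}

\section{An Inequality for $2$-Connected Graphs of Given Minimum Degree}\label{sec:deg}

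\begin{theorem}\label{thm:two}
If $G$ is $2$-connected with minimum degree exactly $k\ge3$, then
\[F(G)\ge2+\frac{k-1}{2^{k+1}-1}\,N(G).\]
\end{theorem}

A {\bf cut pair} is a pair $(W,c)$ in which $W$ is a connected set and $c$ is a cut-vertex of $G[W]$. A {\bf far pair} is a pair $(U,y)$ in which $U$ is a connected set and $y$ is a vertex outside $U\cup\Gamma(U)$.

\begin{lemma}\label{lem:pairs}
For every graph $G$ of order $n$,
\[F(G)=n+\#\{\text{cut pairs}\}-\#\{\text{far pairs}\}.\]
\end{lemma}

\begin{proof}
With $W$ and $U$ ranging over the connected sets, $F(G)$ is the number of pairs $(W,c)$ with $c\in W$ minus the number of pairs $(U,y)$ with $y\notin U$. The pairs $(W,c)$ for which $W-c$ is a connected set cancel the pairs $(U,y)$ with $y\in\Gamma(U)$. What remains are the $n$ pairs $(\{c\},c)$, the cut pairs and the far pairs.
\end{proof}

\begin{lemma}\label{lem:supply}
Let $G$ be $2$-connected, let $U$ be a connected set, and let $D$ be the vertex set of a component of $G-(U\cup\Gamma(U))$. There are at least $\sum_{y\in D}\deg y$ cut pairs $(W,c)$ such that $G[W-c]$ has exactly two components, one being $U$ and the other lying in $D$.
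\end{lemma}

\begin{proof}
The set $\Gamma(D)$ lies in $\Gamma(U)$ and separates $D$ from $U$, so it has at least two elements. Any $c\in\Gamma(D)$ and any connected set $Y\subseteq D$ containing a neighbor of $c$ give a cut pair $(U\cup\{c\}\cup Y,c)$ of the required kind. The sets $Y$ of size $1$ give one pair for each edge leaving $D$.

Now fix $c\in\Gamma(D)$. List $D$ as $y_1,y_2,\dots$ so that $y_1$ is adjacent to $c$ and every later vertex has an earlier neighbor. An edge $y_iy_j$ with $i<j$ gives the connected set $Y=\{y_1,\dots,y_i,y_j\}$, and different edges give different sets. Two choices of $c$ therefore give two further pairs for each edge inside $D$.
\end{proof}

We shall also use a standard form of the edge-isoperimetric inequality for the cube \cite{Ha}: a set of $a\ge1$ vertices of the $k$-dimensional cube is joined to its complement by at least $a(k-\log_2a)$ edges. This function of $a$ is concave. So if $k\ge3$ and both the set and its complement have at least two elements, the number of edges is at least $\min\{2k-2,2^{k-1}\}=2k-2$.

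\begin{proof}[{\bf Proof of Theorem~\ref{thm:two}}]
Let $v$ have degree $k$, let $M=V(G)\setminus(\Gamma(v)\cup\{v\})$, and put $\beta=2^{k+1}-1$.

Give each cut pair one unit of credit. For each connected set $U\ne\{v\}$ and each $D$ as in Lemma~\ref{lem:supply}, pay for the $|D|$ far pairs $(U,y)$, $y\in D$, by charging the cut pairs of that lemma equally. Each charge is at most $1/k$. A cut pair $(W,c)$ is charged only if $G[W-c]$ has exactly two components, and then at most once for each component that plays the role of $U$. Its remaining credit $\rho(W,c)$ therefore satisfies
\begin{equation}\label{eq:credit}
\begin{aligned}
\rho(W,c)&\ge1-2/k&&\text{always},\\
\rho(W,c)&\ge1-1/k&&\text{if $\{v\}$ is a component of $G[W-c]$}.
\end{aligned}
\end{equation}
The only unpaid far pairs are the $n-k-1$ pairs $(\{v\},y)$. By Lemma~\ref{lem:pairs},
\begin{equation}\label{eq:rho}
F(G)=k+1+\sum\rho(W,c).
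\end{equation}

For $X\subseteq M$, let $a(X)$ be the number of connected sets $W$ with $W\cap M=X$. Then $N(G)=\sum_Xa(X)$ and $a(\emptyset)\le\beta$. To each nonempty $X$ with $a(X)>0$ we shall assign cut pairs with total remaining credit at least $(k-1)a(X)/\beta$, using no cut pair twice. Then \eqref{eq:rho} gives
\[F(G)\ge k+1+\frac{k-1}{\beta}\bigl(N(G)-\beta\bigr),\]
which is the theorem.

Fix such an $X$. Let $\A$ be the family of sets $Z\subseteq\Gamma(v)$ such that every component of $G[X]$ has a neighbor in $Z$, or equivalently such that $X\cup Z\cup\{v\}$ is connected. This family is closed under taking supersets in $\Gamma(v)$, and $\emptyset\notin\A$. If $W\ne X$ is connected and $W\cap M=X$, then $W\cap\Gamma(v)\in\A$. Hence
\[a(X)\le2|\A|+1\le\beta.\]

{\it Case 1.} $\A$ is empty. Then $a(X)=1$, the set $X$ is connected, and $X$ has no neighbor in $\Gamma(v)$. Take a shortest path from $v$ to $X$, let $c$ be its last vertex outside $X$, and let $W$ be the union of $X$ and the path. Then $(W,c)$ is a cut pair with $c\in M$, and we assign it to $X$. It determines $X$, which is the component of $G[W-c]$ not containing $v$. Its remaining credit is at least $1/3\ge(k-1)/\beta$.

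{\it Case 2.} $\A$ is nonempty. Whenever $Z\subseteq\Gamma(v)$ and $c\in\Gamma(v)$ satisfy $Z\notin\A$ and $Z\cup\{c\}\in\A$, assign to $X$ the cut pair $(W,c)$ with $W=X\cup Z\cup\{c,v\}$. It determines $X=W\cap M$, and it differs from the pairs of Case 1 because $c\notin M$.

The number $e$ of these pairs is the number of edges leaving $\A$ in the cube of subsets of $\Gamma(v)$. The number $e_0$ of them with $Z=\emptyset$ is the number of singletons in $\A$. By \eqref{eq:credit}, their total remaining credit is at least
\[\sigma=e\Bigl(1-\frac2k\Bigr)+\frac{e_0}{k}.\]
It suffices to check that $\sigma\ge(k-1)(2|\A|+1)/\beta$. The right side is at most $k-1$.
\begin{itemize}
\item If $|\A|=2^k-1$, then $e=e_0=k$ and $\sigma=k-1$.
\item If $|\A|=1$, then $e=k$ and $\sigma=k-2\ge3(k-1)/\beta$.
\item If $2\le|\A|\le2^k-2$ and $k\ge4$, then $e\ge2k-2$ and $\sigma\ge e/2\ge k-1$.
\item If $2\le|\A|\le6$ and $k=3$, then $e\ge4$ and $e_0\ge\max\{0,|\A|-4\}$. So $\sigma\ge\frac13\max\{4,|\A|\}\ge\frac2{15}(2|\A|+1)$.\qedhere
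\end{itemize}
\end{proof}

\section{Proofs of the Lower Bound Theorems}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sizes}}]
Since $N_i(P_n)=n+1-i$, the first assertion follows from Theorem~\ref{thm:poly}(a) and \eqref{eq:heavy}. If $G$ is $2$-connected, then every $s(v)$ in Theorem~\ref{thm:poly}(b) is $0$. So $C(G)\succeq_nz[n]\succeq_n0$, and \eqref{eq:heavy} applies again.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:count}}]
The linear functional $f\mapsto\sum_i(2i-n)f_i$ is nonnegative on $n$-heavy polynomials. It takes the value $f(1)$ when the coefficients of $f$ are symmetric about $(n+1)/2$, as they are for $z[n]$ and $z^2[s][n-1-s]$. Theorem~\ref{thm:poly}(b) thus gives
\[F(G)\ge n-\sum_{v\ne r}s(v)\bigl(n-1-s(v)\bigr)\ge n-\tau(G),\]
which is the first inequality.

Among any three vertices, at most one separates the other two. Hence $\tau(G)\le\binom n3=n+n(n+1)(n-4)/6$, which is the second inequality. A connected graph other than a path has three vertices that are not cut-vertices, and then this inequality is strict. For a path it is an equality.

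Finally, let $G$ be a complete graph of order at least $2$ with a pendant path of $\ell_u\ge0$ new vertices at each vertex $u$. The connected sets that meet the complete graph, together with the empty set, are counted by $\prod_u[\ell_u+2]$. This polynomial is symmetric about $n/2$, so the nonempty sets among them contribute $n$ to $F(G)$. The remaining connected sets are counted by $\sum_u\sum_{j=1}^{\ell_u}z[j]$, and they contribute $-\sum_u\sum_{j=1}^{\ell_u}j(n-1-j)=-\tau(G)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:degree}}]
Minimizing $A(G)$ amounts to minimizing $F(G)/N(G)$. Put $m=n-k-1$. The nonempty sets that are disconnected in $H_{n,k}$ consist of the added vertex and a nonempty set of its $m$ non-neighbors. A direct count gives
\begin{equation}\label{eq:H}
N(H_{n,k})=2^m(2^{k+1}-1),\qquad F(H_{n,k})=2+(k-1)2^m,
\end{equation}
so $A(H_{n,k})$ is the third value in the theorem.

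{\it Case 1.} $k=1$. If $n\le3$, then $G$ is a path. For $n\ge4$, Theorem~\ref{thm:poly}(a) gives $N(G)\ge\binom{n+1}2$, and the assertion follows from Theorem~\ref{thm:count}.

{\it Case 2.} $k=2$. For $n=3$ the only graph is $H_{3,2}$. For $n=4$ the graphs are $C_4$ and $H_{4,2}$, for which $F/N$ equals $4/13$ and $4/14$. Let $n\ge5$. The connected sets of $B_n$ are the subpaths of $v_1\cdots v_n$, together with the sets obtained by deleting $v_2$, $v_{n-1}$ or both from the interior of a subpath. So
\[C(B_n)=p_n+2(z^2+\dots+z^{n-1})+z^{n-2}.\]
This gives the stated value of $A(B_n)$, and also
\[N(B_n)=N(P_n)+2n-3,\qquad F(B_n)=F(P_n)+3n-8.\]
As $F(P_n)=-n(n+1)(n-4)/6$, we have $F(B_5)/N(B_5)=1/11$ and $F(B_n)<0$ for $n\ge6$. If $G$ is $2$-connected, then Theorem~\ref{thm:count} gives $F(G)/N(G)\ge n/(2^n-1)$, which exceeds $F(B_n)/N(B_n)$.

Suppose then that $G\ne B_n$ has a cut-vertex. It has at least two leaf blocks, each of order at least $3$. So it has at least $n+1$ edges and at least four vertices that are not cut-vertices. If there were exactly four, then $G$ would have just two leaf blocks, both triangles, and every other block would be an edge; that is, $G$ would be $B_n$. Hence there are at least five, and $n\ge6$.

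Put $x_i=N_i(G)-N_i(P_n)$. We have $x_1=x_n=0$, $x_2\ge2$ and $x_{n-1}\ge3$. By Theorem~\ref{thm:sizes}, $x_i\ge x_2$ for $2\le i\le n-2$, and $x_{n-i}\ge x_i$ for $1\le i<n/2$. Therefore
\begin{align*}
N(G)-N(P_n)&\ge2(n-3)+3=2n-3,\\
F(G)-F(P_n)&=\sum_{1\le i<n/2}(n-2i)(x_{n-i}-x_i)\ge3(n-2)>3n-8.
\end{align*}
Since $F(B_n)<0$, it follows that
\[\frac{F(G)}{N(G)}>\frac{F(B_n)}{N(G)}\ge\frac{F(B_n)}{N(B_n)}.\]

{\it Case 3.} $k\ge3$. By Theorem~\ref{thm:CM} we may assume that $G$ is $2$-connected. Having a vertex of degree $k$, the graph $G$ is a spanning subgraph of $H_{n,k}$. So $N(G)\le N(H_{n,k})$, with equality only if $G=H_{n,k}$, because every edge is a connected set. Theorem~\ref{thm:two} and \eqref{eq:H} now give
\[\frac{F(G)}{N(G)}\ge\frac2{N(G)}+\frac{k-1}{2^{k+1}-1}\ge\frac2{N(H_{n,k})}+\frac{k-1}{2^{k+1}-1}=\frac{F(H_{n,k})}{N(H_{n,k})},\]
with equality only if $G=H_{n,k}$.
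\end{proof}

One consequence is that $A(G)\le n/2-1$ is possible only when all but $O(\log n)$ vertices have degree $2$.

\begin{cor}\label{cor:deg2}
If a connected graph $G$ of order $n\ge3$ has $s$ vertices of degree other than $2$, then
\[A(G)>\frac n2-\frac{n^3}{12\cdot2^{s/4}}.\]
\end{cor}

\begin{proof}
Karpov \cite{K} proved that a connected graph of order at least $2$, with $s_1$ vertices of degree $1$ or $3$ and $s_2$ vertices of degree at least $4$, has a spanning tree with at least $s_1/4+s_2/3+3/2$ leaves. As noted in \cite{H2}, every set containing all the internal vertices of such a tree is connected. So $N(G)\ge2^{s/4}$, and Theorem~\ref{thm:count} applies.
\end{proof}

\section{Two Open Problems}\label{sec:open}

The error term in Corollary~\ref{cor:deg2} cannot be dropped, even when $s=n$. Attach one pendant vertex to each vertex of $K_r$, where $r\ge3$. The resulting graph has no vertex of degree $2$, yet the equality case of Theorem~\ref{thm:count} gives $F=2r(2-r)<0$. Thus the lower bound $n/2$ of Vince and Wang does not extend to all graphs without vertices of degree $2$.

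\begin{question}
Does this graph minimize $A(G)$ among the connected graphs of order $2r$ with no vertex of degree $2$?
\end{question}

The chains of Lemma~\ref{lem:chain} respect inclusion, but Section~\ref{sec:poly} compares only the numbers of sets.

\begin{question}
Let $G$ be $2$-connected of order $n$, and let $i\le n/2$. Is there an injection from the connected sets of size $i$ to those of size $n-i$ that maps each set to a superset of itself?
\end{question}

\end{document}
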